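\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\fm{\mathfrak{m}}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\d{\textup{d}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The Gelfand problem with measurable coefficients]{Generic uniqueness and rigidity in the Gelfand problem with bounded measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

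\begin{document}

\begin{abstract}
We ask which second order elliptic operators in divergence form are determined, among all those with bounded measurable coefficients, by the Dirichlet-to-Neumann map at a set of energies with an accumulation point. In dimension $n\geq3$ we prove uniqueness up to a change of variables for a dense $G_\delta$ set of coefficients in each little H\"older class of exponent below one, in the uniformly continuous class, and in the measurable class. The domain is any Lipschitz domain, bounded or not, and the data are given on an arbitrarily small open part of the boundary. With data on the whole boundary we prove the same for every smooth non-trapping medium with strictly convex boundary. In particular, a uniformly elliptic medium that is invisible at all energies is a homogeneous medium in other coordinates. No unique continuation property of the competing operator is used.
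\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a connected, possibly unbounded Lipschitz domain and consider the differential expression
\begin{align}\label{eq:L}
 \cL=-\frac1\rho\sum_{j,k=1}^n\partial_j a_{jk}\partial_k .
\end{align}
The real symmetric matrix $A=(a_{jk})$ and the function $\rho$ are measurable, bounded and uniformly positive. We call $\fm=(A,\rho)$ a \emph{medium}. For $\lambda$ outside the Dirichlet spectrum, the Dirichlet-to-Neumann map
\begin{align*}
 M(\lambda):H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega),\qquad u|_{\partial\Omega}\mapsto \nu\cdot A\nabla u|_{\partial\Omega},
\end{align*}
acts on the traces of the solutions $u\in H^1(\Omega)$ of $\cL u=\lambda u$. The Gelfand problem is to recover $\fm$ from $M(\lambda)$, known on an open set $\omega\subset\partial\Omega$ and for a set of energies $\lambda$ with an accumulation point. These data are invariant under bi-Lipschitz changes of variables that fix $\omega$. We say that $\fm$ is \emph{determined} if every medium with the same data, however rough, arises from $\fm$ in this way.

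We prove two uniqueness results. The first, Theorem~\ref{thm:generic}, states that for $n\geq3$ a generic medium is determined by its data on every nonempty open set $\omega$. Genericity is meant in the sense of Baire. It holds in the little H\"older space of any exponent $\alpha<1$, among uniformly continuous coefficients, and among measurable coefficients with given bounds. It also holds within the isotropic media and within those with $\rho=1$. The second, Theorem~\ref{thm:nontrapping}, states that every smooth medium on a bounded domain with strictly convex boundary and without closed geodesics is determined by its data on $\partial\Omega$. Conjugate points are allowed.

The corresponding question at the single energy $\lambda=0$ is the Calder\'on problem. In the plane it is solved for bounded measurable conductivities \cite{ALP05,AP06}. For $n\geq3$, uniqueness for smooth metrics with data on one boundary patch was recently announced in \cite{OAI26a}. For scalar conductivities and full data, uniqueness in $W^{1,2}$ and in $W^{s,p}$ with $s-n/p>\sqrt3-1$ is obtained in \cite{CJLT26}. On the other hand, two distinct bounded measurable scalar conductivities on a ball in $\R^3$ with the same map $M(0)$ are constructed in \cite{OAI26b}. We do not use any of these results.

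For smooth coefficients the Gelfand problem was solved by the boundary control method of Belishev and Kurylev \cite{B87,BK92}, together with Tataru's unique continuation theorem \cite{T95}; see \cite{KKL01}. The method has been extended to metrics in the Zygmund class $C^2_*$ \cite{AKKLT04}, to Riemannian polyhedra \cite{KK12}, and by Honda and Lu to a class of spaces that includes Lipschitz metrics with a synthetic lower Ricci bound \cite{HL26}. Our starting point is the work of Behrndt and Rohleder \cite{BR12,BR20}; see also \cite{O18}. They show that for Lipschitz coefficients on a Lipschitz domain, partial data determine the Dirichlet operator up to unitary equivalence. All these proofs apply unique continuation to both operators under comparison. For $n\geq3$ this property can fail for coefficients that are H\"older continuous of every order below one \cite{M74,P63}, and there may even be compactly supported eigenfunctions \cite{F01}. Such an eigenfunction does not contribute to $M(\lambda)$. Below Lipschitz regularity it is therefore not clear that the data determine even the spectrum.

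The case where one medium is smooth and the other is arbitrary is the question of invisibility. Singular changes of variables produce degenerate media that hide an object at all frequencies \cite{GKLU07}. Corollary~\ref{cor:cloak} is a converse for nondegenerate media: the only invisible ones are the regular transforms of the homogeneous medium.

The proofs rest on Theorem~\ref{thm:convex}. As in \cite{BR20}, the data give an isometry $U$ between the parts of the two operators that can be seen from $\omega$. We show that the set on which $U$ is a change of variables is locally geodesically convex wherever the first medium is smooth. Indeed, a function concentrated at a point of a minimizing geodesic can be produced by waves from either end of the geodesic. Its image under $U$ is then supported in the intersection of two balls. These balls only touch, by Varadhan's formula, which Norris \cite{N97} proved for measurable coefficients. So $U$ is locally a weighted composition operator, as in Arendt's work on order isomorphisms \cite{A02}. The underlying map is a harmonic morphism, and its injectivity follows from the theorem of \v Cernavski\u{\i} and V\"ais\"al\"a on discrete open maps. In Section~\ref{sec:generic} we remove the convex sets at which this process could stop, by a conformal perturbation that is small in $C^\alpha$. Compactness in homogenization then turns density into genericity. The perturbation is a corrugation in the spirit of Nash and Kuiper, and the use of convexity resembles the layer stripping in \cite{UV16}. Non-trapping media are treated in Section~\ref{sec:nontrapping}.

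We do not prove that every H\"older continuous medium is determined, nor that every smooth one is. Lower order terms are not considered.

\section{Preliminaries}\label{sec:prelim}

Lipschitz domains are connected and are understood in the uniform sense of \cite[VI.3]{S70}, as in \cite{BR20}. Functions are real-valued except when $\lambda$ is non-real. For $\Lambda>1$ we denote by $\cM_\Lambda$ the set of media on $\Omega$ with
\begin{align*}
 \Lambda^{-1}\leq A\leq\Lambda,\qquad \Lambda^{-1}\leq\rho\leq\Lambda\qquad\text{a.e.}
\end{align*}
Every medium belongs to some $\cM_\Lambda$. The Dirichlet operator $H$ is the nonnegative self-adjoint operator in $L^2(\Omega,\rho\,\d x)$ associated with the form $\int A\nabla u\cdot\nabla v\,\d x$ on $H^1_0(\Omega)$. For $\lambda$ in its resolvent set, $\gamma(\lambda)\phi\in H^1(\Omega)$ denotes the solution of $\cL u=\lambda u$ with trace $\phi$, and
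\begin{align}\label{eq:DN}
 (M(\lambda)\phi,v|_{\partial\Omega})_{\partial\Omega}=\int_\Omega\big(A\nabla u\cdot\nabla v-\lambda\rho uv\big)\d x,
 \qquad u=\gamma(\lambda)\phi,\ v\in H^1(\Omega).
\end{align}
Two media $\fm_1,\fm_2$ have \emph{the same data on $\omega$} if
\begin{align}\label{eq:data}
 (M_1(\lambda)\phi,\phi)_{\partial\Omega}=(M_2(\lambda)\phi,\phi)_{\partial\Omega},\qquad \phi\in H^{1/2}(\partial\Omega),\ \supp\phi\subset\omega,
\end{align}
for all $\lambda$ in a subset $\cD$ of the common resolvent set which accumulates in that set. Both sides are holomorphic and the common resolvent set is connected. It is thus equivalent to require \eqref{eq:data} for all $\lambda<0$. By polarization the corresponding bilinear forms then agree as well.

The push-forward of $\fm$ under a locally bi-Lipschitz homeomorphism $F$ between open sets is
\begin{align*}
 F_*\fm=\Big(\frac{DF\,A\,DF^\top}{|\det DF|}\circ F^{-1},\ \frac{\rho}{|\det DF|}\circ F^{-1}\Big).
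\end{align*}
If $F$ maps $\Omega$ onto itself and $\fm,F_*\fm\in\cM_\Lambda$, then
\begin{align}\label{eq:DF}
 |DF|\leq\Lambda^2\quad\text{and}\quad|DF^{-1}|\leq\Lambda^2\qquad\text{a.e.}
\end{align}
Hence $F$ is bi-Lipschitz for the inner Euclidean distance and extends to a homeomorphism of $\overline\Omega$. We call such a map a \emph{change of variables}. If it fixes $\omega$ pointwise, then $\fm$ and $F_*\fm$ have the same data on $\omega$ by \eqref{eq:DN}.

\begin{definition}
A medium $\fm_1$ is \emph{determined by its data on $\omega$} if for every medium $\fm_2$ on $\Omega$ with the same data on $\omega$ there is a change of variables $F$ with $\fm_2=F_*\fm_1$ and $F|_\omega=\mathrm{id}$.
\end{definition}

Now let $\fm$ be a medium on a set $X$ which is a Lipschitz domain or $\R^n$. Its metric is $g=\rho A^{-1}$ and its intrinsic distance is
\begin{align*}
 d(x,y)=\sup\big\{\psi(x)-\psi(y):\psi\text{ locally Lipschitz on }X,\ A\nabla\psi\cdot\nabla\psi\leq\rho\text{ a.e.}\big\}.
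\end{align*}
This distance is comparable to the inner Euclidean distance of $X$. Near a point at which $\fm$ is smooth it is the Riemannian distance $d_g$, as one sees from the test functions $\min\{d_g(y,\cdot),r\}$ with small $r$.

By a \emph{normal ball} we mean an open geodesic ball $N$ with the following properties: it is relatively compact in an open set where $\fm$ is smooth, any two of its points are joined by exactly one geodesic in $N$, the length of this geodesic is their distance $d$, and $d$ is smooth on $N\times N$ off the diagonal. All small geodesic balls around a point near which $\fm$ is smooth are normal. An open set $W\subset X$ is \emph{locally convex} for $\fm$ if, for every normal ball $N$, the geodesic in $N$ between any two points of $W\cap N$ lies in $W$.

The following facts are known.

\begin{lemma}\label{lem:facts}
Let $\fm$ be a medium on $X$ with Dirichlet operator $H$.
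\begin{enumerate}
\item[(i)] If $u\in\dom H^k$ for all $k$, then $u$ is continuous and $\{|u|\geq c\}$ is a compact subset of $X$ for each $c>0$.
\item[(ii)] If $d(z,\cdot)\leq r$ on $\supp f$, then $d(z,\cdot)\leq r+|t|$ on $\supp\cos(t\sqrt H)f$.
\item[(iii)] The kernel $p(t,x,y)$ of $e^{-tH}$ with respect to $\rho\,\d x$ is continuous and positive, and $4t\log p(t,x,y)\to-d(x,y)^2$ as $t\searrow0$.
\item[(iv)] Let $N$ be a normal ball and $z\in N$. If $\cos(t\sqrt H)f$ vanishes in a fixed neighborhood of $z$ for $|t|<T$, then $f=0$ on $\{x\in N:d(z,x)<T\}$.
\end{enumerate}
\end{lemma}

In (i), $u$ and $Hu$ are bounded by ultracontractivity. The interior and boundary H\"older estimates \cite[Chapter~8]{GT01} show that the zero extension of $u$ is uniformly continuous. Being square integrable, it vanishes at infinity. Assertion (ii) is finite propagation speed; see \cite{S04}. The limit in (iii) is the main theorem of \cite{N97}; see \cite{AH05} for a version for general local Dirichlet forms. Assertion (iv) is the global form of Tataru's theorem \cite{T95}, \cite[Chapter~3]{KKL01}, applied in $\R\times N$ after mollification in $t$. It involves only the coefficients in $N$.

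We also need a result from topology. A continuous map is \emph{discrete} if its fibers are discrete. Its \emph{branch set} consists of the points where it is not a local homeomorphism.

\begin{theorem}[\cite{C64,V66}; see also {\cite[Section~I.4]{R93}}]\label{thm:CV}
Let $\pi$ be a continuous, open, discrete map from a connected open set $Y\subset\R^n$ into $\R^n$. Then its branch set has topological dimension at most $n-2$, so that the complement of the branch set is connected and dense in $Y$. The local degrees of $\pi$ are nonzero and all have the same sign.
\end{theorem}

\section{An inverse problem with interior data and one measurable medium}\label{sec:core}

In this section $X$ is a Lipschitz domain or $\R^n$. Let $\fm_1,\fm_2$ be media on $X$ that coincide on a nonempty open set $\cO\subset X$, and assume that
\begin{align}\label{eq:res}
 \big((H_1-\lambda)^{-1}f\big)\big|_\cO=\big((H_2-\lambda)^{-1}f\big)\big|_\cO,\qquad f\in L^2(\cO),\ \lambda<0.
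\end{align}
Functions on subsets of $X$ are always extended by zero. Let $\cH_i\subset L^2(X,\rho_i\,\d x)$ be the closed span of the functions $\chi(H_i)f$, where $f\in L^2(\cO)$ and $\chi$ is a bounded Borel function. This space reduces $H_i$, and it may be a proper subspace. By \eqref{eq:res} and uniqueness of the Stieltjes transform, the scalar spectral measures of $H_1$ and $H_2$ agree on all pairs of functions in $L^2(\cO)$. Hence
\begin{align*}
 U\chi(H_1)f:=\chi(H_2)f,\qquad f\in L^2(\cO),
\end{align*}
defines a unitary operator $U:\cH_1\to\cH_2$ that intertwines the parts of $H_1$ and $H_2$ in these spaces. This is an interior version of the first step in the proof of the uniqueness theorem for the Dirichlet operator in \cite{BR20}.

We call an open set $V\subset X$ \emph{matched} if $L^2(V)\subset\cH_1$ and there is a locally bi-Lipschitz homeomorphism $F$ of $V$ onto an open subset of $X$ such that
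\begin{align*}
 \fm_2=F_*\fm_1\ \text{ on }F(V)\qquad\text{and}\qquad Uf=f\circ F^{-1},\quad f\in L^2(V).
\end{align*}

\begin{lemma}\label{lem:W}
There is a largest matched set $W$. It contains $\cO$, the corresponding map $F$ is the identity on $\cO$, and
\begin{align}\label{eq:dist}
 d_2(Fz,Fw)=d_1(z,w),\qquad z,w\in W.
\end{align}
\end{lemma}

\begin{proof}
The set $\cO$ is matched by the identity. On any matched set, $Fx$ is the only point common to the supports of $U1_B$ for all small balls $B$ around $x$. So the maps $F$ agree on overlaps and define a local homeomorphism on the union $W$ of all matched sets. It is injective. Otherwise the indicator functions of two disjoint balls would have non-orthogonal images under $U$. By linearity and continuity of $U$, the set $W$ is matched.

For $f,k\in L^2(W)$ we have $(e^{-tH_2}Uf,Uk)=(e^{-tH_1}f,k)$. Thus $p_2(t,Fz,Fw)=p_1(t,z,w)$ for $z,w\in W$, and Lemma~\ref{lem:facts}~(iii) gives \eqref{eq:dist}.
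\end{proof}

The next theorem takes the place of unique continuation for $\fm_2$.

\begin{theorem}\label{thm:convex}
The largest matched set $W$ is locally convex for $\fm_1$.
\end{theorem}

\begin{proof}
Let $N$ be a normal ball for $\fm_1$ and let $z_0,w_0\in W\cap N$. Suppose that the geodesic between them leaves $W$. Then it contains a point $x_0\in\partial W$. We show in four steps that a ball around $x_0$ is matched, which is a contradiction.

{\bf Step 1.} We first prove that $U$ is a weighted composition operator near $x_0$. Let $z\in W\cap N$, let $V\subset W$ be a neighborhood of $z$, and let $T>0$. By Lemma~\ref{lem:facts}~(iv) and duality, the closed span of
\begin{align*}
 \cos(t\sqrt{H_1})k,\qquad |t|<T,\ k\in L^2(V),
\end{align*}
contains $L^2(\{x\in N:d_1(z,x)<T\})$. In particular, $L^2(N)\subset\cH_1$. The operator $U$ maps these waves to $\cos(t\sqrt{H_2})(k\circ F^{-1})$. We apply Lemma~\ref{lem:facts}~(ii) and shrink $V$. This shows that for $f\in L^2(N)$ and $z\in W\cap N$,
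\begin{align}\label{eq:tri}
 d_1(z,\cdot)\leq T\ \text{ on }\supp f\quad\Longrightarrow\quad d_2(Fz,\cdot)\leq T\ \text{ on }\supp Uf.
\end{align}

For $z$ near $z_0$ and $x$ near $x_0$, the geodesic from $z$ to $x$ can be prolonged within $N$ to a point $w\in W$ near $w_0$. Then
\begin{align}\label{eq:between}
 d_1(z,w)=d_1(z,x)+d_1(x,w).
\end{align}
As $z$ varies near $z_0$, the gradients of $d_1(z,\cdot)$ at $x_0$ fill an open subset of the unit sphere. We can therefore choose $z_1,\dots,z_n\in W$ near $z_0$ and a small Euclidean ball $B\subset N$ around $x_0$ such that
\begin{align*}
 r=(r_1,\dots,r_n),\qquad r_j=d_1(z_j,\cdot),
\end{align*}
is a diffeomorphism on a neighborhood of $\overline B$, and such that \eqref{eq:between} is available for $z=z_j$ and all $x\in B$. On $X$ we define the locally Lipschitz map $s=(s_1,\dots,s_n)$ by $s_j=d_2(Fz_j,\cdot)$.

Let $f\in L^2(B)$ be supported within $d_1$-distance $\eps$ of a point $x\in B$, and let $y\in\supp Uf$. By \eqref{eq:tri} we have $s_j(y)\leq r_j(x)+\eps$. Let $w$ be the point in \eqref{eq:between} for $z=z_j$. Then \eqref{eq:dist} and \eqref{eq:tri}, applied at $w$, give
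\begin{align*}
 s_j(y)\geq d_2(Fz_j,Fw)-d_2(Fw,y)\geq d_1(z_j,w)-d_1(w,x)-\eps=r_j(x)-\eps .
\end{align*}
Cutting a compact set $E\subset B$ into small pieces, we see that $U1_E$ vanishes a.e.\ outside $s^{-1}(r(E))$. By inner regularity the same holds for every Borel set $E\subset B$. Put
\begin{align*}
 Y=s^{-1}(r(B)),\qquad \pi=r^{-1}\circ s:Y\to B,\qquad h=U1_B .
\end{align*}
The set $Y$ is open and $\pi$ is locally Lipschitz. The two terms in $h=U1_E+U1_{B\setminus E}$ are concentrated on the disjoint sets $\pi^{-1}(E)$ and $\pi^{-1}(B\setminus E)$. Hence $U1_E=h\cdot(1_E\circ\pi)$, and so
\begin{align}\label{eq:comp}
 Uf=h\cdot(f\circ\pi)\ \text{ on }Y,\qquad Uf=0\ \text{ on }X\setminus Y,
\end{align}
for all bounded Borel functions $f$ on $B$.

{\bf Step 2.} Next we derive equations for $h$ and $\pi$. If $f\in C_0^\infty(B)$, then $f\in\dom H_1^k$ for all $k$. Hence $Uf\in\dom H_2^k$ for all $k$, and $H_2Uf=U\cL_1f$. Take $f=1$ on arbitrarily large compact subsets of $B$. Then \eqref{eq:comp} and Lemma~\ref{lem:facts}~(i) show that
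\begin{align}\label{eq:h}
 h\in C(Y)\cap H^1_{\rm loc}(Y)\qquad\text{and}\qquad\diver(A_2\nabla h)=0\ \text{ in }Y.
\end{align}
We work on the open set $Y_0=\{y\in Y:h(y)\neq0\}$. There $\widehat\fm=(h^2A_2,h^2\rho_2)$ is locally bounded and locally uniformly positive. For locally Lipschitz $v$ and $\psi\in C_0^\infty(Y_0)$ we have
\begin{align*}
 \int A_2\nabla(hv)\cdot\nabla(h\psi)=\int h^2A_2\nabla v\cdot\nabla\psi+\int A_2\nabla h\cdot\nabla(hv\psi),
\end{align*}
and the last integral vanishes by \eqref{eq:h}. Thus $H_2Uf=U\cL_1f$ becomes
\begin{align}\label{eq:morph}
 -\diver\big(h^2A_2\nabla(f\circ\pi)\big)=h^2\rho_2\cdot(\cL_1f)\circ\pi .
\end{align}
This identity is local. It therefore holds in $Y_0\cap\pi^{-1}(B')$ whenever $f$ is smooth on an open set $B'\subset B$. We apply it to $x_j$, $x_k$ and $x_jx_k$. The product rule gives
\begin{align}\label{eq:iso}
 D\pi\,\frac{A_2}{\rho_2}\,D\pi^\top=\frac{A_1}{\rho_1}\circ\pi\qquad\text{a.e.\ in }Y_0 .
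\end{align}
So $D\pi$ and its inverse matrix are essentially bounded on $Y_0$, and
\begin{align}\label{eq:sigma}
 \sigma:=\frac{h^2\rho_2}{(\rho_1\circ\pi)\,|\det D\pi|}\qquad\text{satisfies}\qquad C^{-1}h^2\leq\sigma\leq Ch^2\quad\text{a.e.\ in }Y_0 .
\end{align}
Since $U$ is isometric, \eqref{eq:comp} and the area formula yield
\begin{align}\label{eq:sum}
 \sum_{y\in Y_0,\ \pi(y)=x}\sigma(y)=1\qquad\text{for a.e.\ }x\in B.
\end{align}

{\bf Step 3.} We show that $\pi:Y_0\to B$ is open and discrete. The argument for openness comes from the theory of harmonic morphisms; cf.~\cite{F78}. Let $V\subset Y_0$ be a ball and $y\in V$. Suppose that there are points $x_k\in B\setminus\pi(V)$ with $x_k\to\pi(y)$. Let $G_k$ be the Dirichlet Green function of $-\diver A_1\nabla$ in $B$ with pole $x_k$. By \eqref{eq:morph}, $G_k\circ\pi$ is a positive solution of $\diver(h^2A_2\nabla u)=0$ in $V$. By \eqref{eq:iso} there is $y'\in V$ with $\pi(y')\neq\pi(y)$. Then $G_k(\pi(y))\to\infty$ while $G_k(\pi(y'))$ stays bounded. This contradicts Moser's Harnack inequality. So $\pi$ is open.

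Let $y_1,\dots,y_m\in Y_0$ be distinct points with the same image. Choose disjoint neighborhoods of them on which $h^2\geq h(y_i)^2/2$, respectively. The images of these neighborhoods have an open set in common. Hence \eqref{eq:sigma} and \eqref{eq:sum} give $\sum_i h(y_i)^2\leq2C$. Consequently no fiber of $\pi$ accumulates in $Y_0$.

{\bf Step 4.} Finally we prove that $\pi:Y_0\to B$ is bijective and that $h=1$ on $Y_0$. Let $Y_1$ be a component of $Y_0$, and let $V\subset Y_1$ be a ball on which $\pi$ is injective. By \eqref{eq:iso} the homeomorphism $\pi|_V$ is quasiconformal. Its inverse is then quasiconformal and has a bounded derivative, so $\pi|_V$ is locally bi-Lipschitz. By \eqref{eq:iso} and \eqref{eq:sigma} it pushes $\widehat\fm$ forward to $(\vartheta A_1,\vartheta\rho_1)$, where $\vartheta=\sigma\circ(\pi|_V)^{-1}$. Now \eqref{eq:morph} reads
\begin{align*}
 \int\vartheta\,\diver(\psi A_1\nabla f)\,\d x=0,\qquad \psi\in C_0^\infty(\pi(V)),\ f\in C^\infty(B).
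\end{align*}
Every smooth vector field with compact support in $\pi(V)$ is a sum of fields $\psi A_1\nabla x_j$. Hence $\vartheta$ is constant.

By Theorem~\ref{thm:CV}, $\sigma$ therefore equals one positive constant a.e.\ on a dense open subset of $Y_1$. From \eqref{eq:sigma} and the continuity of $h$ we obtain
\begin{align}\label{eq:hlower}
 |h|\geq c>0\qquad\text{on }Y_1 .
\end{align}
Let $K\subset B$ be compact and choose $f\in C_0^\infty(B)$ with $f=1$ on $K$. The set $Y_1\cap\pi^{-1}(K)$ lies in $\{|Uf|\geq c\}$, which is compact by Lemma~\ref{lem:facts}~(i). It is also closed in $X$. Indeed, a limit point $y$ satisfies $s(y)\in r(K)$, so $y\in Y$. Then $y\in Y_0$ by \eqref{eq:hlower}, and hence $y\in Y_1$. Thus $\pi:Y_1\to B$ is proper. Being open as well, it is onto.

Since $x_0\in\partial W$, the open set $B\cap W$ is nonempty. Let $y\in Y_0$ with $x=\pi(y)\in B\cap W$. For all $f\in C_0^\infty(B\cap W)$ we have
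\begin{align*}
 h(y)f(x)=(Uf)(y)=(f\circ F^{-1})(y),
\end{align*}
since the functions involved are continuous on $Y$. This forces $y=Fx$ and $h(y)=1$. Every component of $Y_0$ is mapped onto $B$, so there is only one component. Moreover, $\pi|_{Y_0}$ is injective over $B\cap W$. The proper map $\pi:Y_0\to B$ thus has degree $\pm1$. Its local degrees are nonzero and of one sign, so it is injective.

It follows that $\pi:Y_0\to B$ is a locally bi-Lipschitz homeomorphism. By \eqref{eq:sum} we have $\sigma=1$, that is, $\pi_*\widehat\fm=\fm_1$. From \eqref{eq:h} we get $\diver(h^2A_2\nabla h^{-1})=0$. Hence $v=(1/h)\circ\pi^{-1}$ solves $\diver(A_1\nabla v)=0$ in $B$, and $v=1$ on $B\cap W$. The matrix $A_1$ is smooth in $B$, so $v=1$ by unique continuation. In view of \eqref{eq:comp}, the ball $B$ is matched by $(\pi|_{Y_0})^{-1}$.
\end{proof}

We now return to boundary data. As in \cite{BR20}, we enlarge the domain across $\omega$.

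\begin{proposition}\label{prop:criterion}
Let $\omega\subset\partial\Omega$ be open. Let $X\supset\Omega$ be a Lipschitz domain or $\R^n$, such that $\cO=X\setminus\overline\Omega$ is nonempty and the closure of $X\cap\partial\Omega$ lies in $\omega$. Let $\fm_1$ be a medium on $X$. Assume that every open set $W\supset\cO$ which is locally convex for $\fm_1$ has full measure in $X$. Then the restriction of $\fm_1$ to $\Omega$ is determined by its data on $\omega$.
\end{proposition}

\begin{proof}
Let $\fm_2$ be a medium on $\Omega$ with the same data, and extend it to $X$ by $\fm_1$. For $f\in L^2(\cO)$ and $\mu<0$ put $u_1=(H_1-\mu)^{-1}f\in H_0^1(X)$. Its trace $\psi$ on $\partial\Omega$ is supported in $\omega$, and $u_1=\gamma_1(\mu)\psi$ in $\Omega$. Replace $u_1$ in $\Omega$ by $\gamma_2(\mu)\psi$. This adds an element of $H_0^1(\Omega)$ and gives a function $u_2\in H_0^1(X)$. Testing with $C_0^\infty(X)$ and using \eqref{eq:DN} and \eqref{eq:data}, we find $u_2=(H_2-\mu)^{-1}f$. So \eqref{eq:res} holds.

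By Theorem~\ref{thm:convex} the largest matched set $W$ has full measure. Hence $\cH_1=L^2(X)$, and $Uu=u\circ F^{-1}$ for all $u$. Take $0\leq f_0\in C_0^\infty(\cO)$, $f_0\neq0$, and let $v_i=e^{-H_i}f_0$. These functions are continuous and positive, and $v_2=Uv_1$. Therefore $F(W)$ has full measure and $v_2\circ F=v_1$ on $W$. By \eqref{eq:dist}, $F$ is an isometry between dense subsets of $(X,d_1)$ and $(X,d_2)$. The sets $\{v_i\geq c\}$ are compact, so $F$ and $F^{-1}$ extend to mutually inverse isometries of these spaces. Thus $F$ is a locally bi-Lipschitz homeomorphism of $X$ with $\fm_2=F_*\fm_1$. It fixes $X\cap\overline\cO=X\setminus\Omega$, and so it restricts to a change of variables of $\Omega$.

It remains to show that $F$ fixes all of $\omega$. Let $\phi$ be Lipschitz with compact support in $\omega$, let $\lambda<0$, and let $u_i,\psi$ be as above. By \eqref{eq:DN},
\begin{align*}
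 (\mu-\lambda)\int_\Omega(\gamma_i(\lambda)\phi)\,u_i\,\rho_i\,\d x=(M_i(\lambda)\phi,\psi)_{\partial\Omega}-(M_i(\mu)\psi,\phi)_{\partial\Omega}.
\end{align*}
The right-hand side does not depend on $i$, and $u_2\circ F=u_1$. The functions $u_1$ with $\mu\neq\lambda$ span a dense subspace of $\cH_1=L^2(X)$. Hence $(\gamma_2(\lambda)\phi)\circ F=\gamma_1(\lambda)\phi$. Taking boundary values gives $\phi\circ F=\phi$ for all such $\phi$, so $F|_\omega=\mathrm{id}$.
\end{proof}

\section{An inverse problem for generic rough media with partial Dirichlet-to-Neumann data}\label{sec:generic}

For $0\leq\alpha<1$ let $c^\alpha(\overline\Omega)$ be the closure of the bounded Lipschitz functions in the norm of $C^\alpha(\overline\Omega)$. For $\alpha=0$ this norm is the supremum norm, and one obtains the bounded uniformly continuous functions. The space $c^\alpha$ contains $C^\beta$ for every $\beta>\alpha$. The following theorem is the main result of the paper.

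\begin{theorem}\label{thm:generic}
Let $\Omega\subset\R^n$, $n\geq3$, be a bounded or unbounded Lipschitz domain. Let $\cX$ be one of the following completely metrizable spaces:
\begin{enumerate}
\item[(a)] the media with coefficients in $c^\alpha(\overline\Omega)$, for some $0\leq\alpha<1$, with the norm topology;
\item[(b)] the set $\cM_\Lambda$, for some $\Lambda>1$, with the topology of $L^1_{\rm loc}$;
\item[(c)] the subspace of \textup{(a)} or \textup{(b)} on which $A$ is scalar, or $\rho=1$, or both.
\end{enumerate}
Then there is a dense $G_\delta$ subset of $\cX$ whose elements $\fm_1$ have the following property. If $\omega\subset\partial\Omega$ is any nonempty open set and $\fm_2$ is any bounded measurable medium with the same data on $\omega$, then
\begin{align*}
 \fm_2=F_*\fm_1
\end{align*}
for a change of variables $F$ with $F|_\omega=\mathrm{id}$.
\end{theorem}

The medium $\fm_2$ need not belong to $\cX$, and its ellipticity constant is arbitrary. We note two consequences before turning to the proof.

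\begin{corollary}
Let $\fm_1,\fm_2$ be as in Theorem~\ref{thm:generic}. Then their Dirichlet operators are unitarily equivalent. If $A_1$ and $A_2$ are scalar, then $A_1=A_2$ and $\rho_1=\rho_2$ a.e.
\end{corollary}

\begin{proof}
Composition with $F$ is a unitary equivalence. In the scalar case $F$ is $1$-quasiconformal. By Liouville's theorem in the form due to Gehring and Reshetnyak \cite[Section~I.2]{R93}, it is a M\"obius transformation. Since it fixes a piece of a hypersurface, it is the identity or the reflection in a sphere or hyperplane containing $\omega$. A reflection would map points of $\Omega$ near $\omega$ out of $\Omega$.
\end{proof}

The proof of Theorem~\ref{thm:generic} needs two lemmas. The first constructs an exhaustion whose level sets are nowhere convex outside $\cO$. This is where $n\geq3$ and $\alpha<1$ are used.

\begin{lemma}\label{lem:wrinkle}
Let $g$ be a smooth metric on a connected open set $X\subset\R^n$, $n\geq3$. Let $\cO\subset X$ be nonempty and open, $0\leq\alpha<1$ and $\eps>0$. Then there exist
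\begin{enumerate}
\item[(i)] an open set $S\subset X$ of full measure,
\item[(ii)] a function $\kappa\in c^\alpha(\R^n)$ which is smooth on $S$, with $\|\kappa\|_{C^\alpha}<\eps$,
\item[(iii)] a smooth function $\tau:S\to\R$ with compact sublevel sets,
\end{enumerate}
such that at every point of $S\setminus\cO$ there is a vector $v$ with
\begin{align}\label{eq:concave}
 \d\tau(v)=0\qquad\text{and}\qquad\Hess_{e^{2\kappa}g}\tau(v,v)<0.
\end{align}
\end{lemma}

\begin{proof}
Fix $o\in\cO$ and a complete metric on $X$, and let $S$ be the complement of the cut locus of $o$. This set is open and has full measure. It is diffeomorphic to an open star-shaped set, and hence to $\R^n$. So there is a smooth function $b:S\to[0,\infty)$ with compact sublevel sets, with $o$ as its only critical point, and with $\{b\leq1\}\subset\cO$. We construct $\tau$ and $\kappa$ on each of the compact shells $S_j=\{j\leq b\leq j+1\}$, $j\geq1$.

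Lengths, gradients and Hessians without an index refer to $g$. For a unit vector $v$ with $\d\tau(v)=0$ one has
\begin{align}\label{eq:confHess}
 \Hess_{e^{2\kappa}g}\tau(v,v)=\Hess\tau(v,v)+\langle\nabla\kappa,\nabla\tau\rangle .
\end{align}
We let $\kappa$ decrease steeply in the direction of $\nabla b$ at most points. It increases only where a corrugation makes the first term very negative for some $v$.

{\bf Step 1.} Choose smooth, nonnegative, $2\pi$-periodic functions $\chi_0,\dots,\chi_3$ with sum one, such that $\cos(y-l\pi/2)\geq1/2$ on $\supp\chi_l$. For $1\leq k\leq n$ and $0\leq l\leq3$ choose $\beta_{kl}\in C_0^\infty(0,1)$ with values in $[0,1]$ and pairwise disjoint supports. Choose also smooth nondecreasing functions $\Theta_{kl}$ on $[0,1]$, going from $0$ to $1$, such that $\beta_{kl}=1$ on $\supp\Theta_{kl}'$.

Below, $c_j,C_j>0$ denote constants that depend only on these functions, on $g$, on $b$ and on $j$. The forms $\d x_1,\dots,\d x_n$ cannot all vanish on $\ker\d b$. Hence there is a smooth partition of unity $q_1,\dots,q_n$ on $S_j$ such that at each point of $\supp q_k$ some unit vector $v\in\ker\d b$ has $v_k^2\geq2c_j$.

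Let $L$ be a smooth positive function on $[0,\infty)$. For each $j$ let $K=K_j\geq1+2\max|\beta_{kl}'|$ and let $\delta=\delta_j$ be the reciprocal of a positive integer. These parameters will be fixed in this order. Divide $[j,j+1]$ into intervals $[a,a+\delta]$. On $\{a\leq b\leq a+\delta\}$ write $s=(b-a)/\delta$ and $y_k=Kx_k/\sqrt\delta$, and define
\begin{align*}
 \tau&=b+\frac\delta K\sum_{k,l}\beta_{kl}(s)\cos(y_k-l\pi/2),\\
 \kappa&=-\int_a^bL+\Big(\int_a^{a+\delta}L\Big)\sum_{k,l}\Theta_{kl}(s)\,q_k\,\chi_l(y_k).
\end{align*}
On both sides of each dividing level $b=a$, and close to it, we have $\tau=b$ and $\kappa=-\int_a^bL$. So the pieces fit together smoothly. On $S_0=\{b\leq1\}$ put $\tau=b$ and $\kappa=-\zeta((b-1)/\delta_0)\int_1^bL$, where $\zeta\in C_0^\infty(-1,1)$ equals one near zero and $\delta_0>0$ is small. Outside $S$ put $\kappa=0$. Since $|\tau-b|\leq1$, property (iii) holds.

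{\bf Step 2.} Fix a point of $S_j$, $j\geq1$. There $s$ lies in the support of at most one $\beta_{kl}$. Let $(k,l)$ be this index, or any index if there is none. With $\beta=\beta_{kl}$ and $\xi=y_k-l\pi/2$ we have
\begin{align*}
 \d\tau&=(1+K^{-1}\beta'\cos\xi)\,\d b-\sqrt\delta\,\beta\sin\xi\,\d x_k,\\
 \Hess\tau&=(1+K^{-1}\beta'\cos\xi)\Hess b-\sqrt\delta\,\beta\sin\xi\,\Hess x_k\\
 &\quad+\frac{\beta''\cos\xi}{K\delta}\,\d b^2-\frac{2\beta'\sin\xi}{\sqrt\delta}\,\d b\,\d x_k-K\beta\cos\xi\,\d x_k^2 .
\end{align*}
A unit vector $v\in\ker\d\tau$ satisfies $|\d b(v)|\leq C_j\sqrt\delta$. Therefore, after enlarging $C_j$,
\begin{align}\label{eq:H1}
 \Hess\tau(v,v)\leq C_j-K\beta\cos\xi\;v_k^2 .
\end{align}
For small $\delta$ we may also assume $c_j\leq\langle\nabla b,\nabla\tau\rangle\leq C_j$. Let $L_j$ be the maximum of $L$ on $[j,j+1]$. In $\d\kappa$, the terms in which $q_k$ or $\chi_l$ is differentiated are $O(L_jK\sqrt\delta)$. If $\delta$ is small in terms of $j$, $L$ and $K$, it follows that
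\begin{align}\label{eq:H2}
 \langle\nabla\kappa,\nabla\tau\rangle\leq-c_jL(b)+C_jL_j\,\Theta_{kl}'(s)\,q_k\,\chi_l(y_k)+1 .
\end{align}

Choose $L$ so that $c_jL>C_j+1$ on $[j,j+1]$ for every $j$. Suppose first that $\Theta_{kl}'q_k\chi_l=0$ at the given point. As $n\geq3$, there is a unit vector $v\in\ker\d\tau$ with $v_k=0$. For this vector \eqref{eq:confHess}--\eqref{eq:H2} give \eqref{eq:concave}.

Otherwise $\beta=1$, $\cos\xi\geq1/2$, and the point lies in $\supp q_k$. The angle between $\ker\d\tau$ and $\ker\d b$ is $O(\sqrt\delta)$. For small $\delta$ there is thus a unit vector $v\in\ker\d\tau$ with $v_k^2\geq c_j$. The right-hand side of \eqref{eq:confHess} is then at most
\begin{align*}
 C_j-\tfrac12Kc_j+C_jL_j\max\Theta_{kl}'+1 .
\end{align*}
We fix $K_j$ so large that this is negative for all $k,l$. Then \eqref{eq:concave} holds on all of $S_j$ for every sufficiently small $\delta_j$.

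{\bf Step 3.} The function $\kappa$ vanishes on the boundary of each $S_j$. So $\kappa_j=1_{S_j}\kappa$, $j\geq0$, is Lipschitz on $\R^n$. As $\delta_j\to0$ its Lipschitz constant stays bounded and its supremum norm tends to zero. Since $\alpha<1$, we can achieve $\|\kappa_j\|_{C^\alpha}<2^{-j-1}\eps$. Then $\kappa=\sum_j\kappa_j$ satisfies (ii).
\end{proof}

The second lemma concerns homogenization. We write $\fm_k\rightharpoonup\fm$ in $\cM_\Lambda$ if $\rho_k\to\rho$ weakly$^*$ in $L^\infty(\Omega)$ and $A_k$ $H$-converges to $A$ on every bounded open subset of $\Omega$. We use three classical facts due to Spagnolo, Murat and Tartar; see \cite[Chapter~1]{Al02}.
\begin{itemize}
\item This convergence is given by a metric for which $\cM_\Lambda$ is compact.
\item It is implied by convergence in $L^1_{\rm loc}$.
\item If $\fm_k\rightharpoonup\fm$, if $u_k\to u$ weakly in $H^1(\Omega)$, and if $\diver(A_k\nabla u_k)$ is bounded in $L^2(\Omega)$, then $A_k\nabla u_k\to A\nabla u$ weakly in $L^2(\Omega)$.
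\end{itemize}
For unbounded $\Omega$ they follow from the bounded case by exhaustion, because $H$-convergence is local.

\begin{lemma}\label{lem:closed}
Let $\fm_k\rightharpoonup\fm$ in $\cM_\Lambda$.
\begin{enumerate}
\item[(i)] For $\lambda<0$ and $\phi\in H^{1/2}(\partial\Omega)$ one has $(M_k(\lambda)\phi,\phi)_{\partial\Omega}\to(M(\lambda)\phi,\phi)_{\partial\Omega}$.
\item[(ii)] Let $F_k$ be changes of variables with a common fixed point, such that $\fm_k'=(F_k)_*\fm_k\rightharpoonup\fm'$ in $\cM_\Lambda$. Then a subsequence of $(F_k)$ converges locally uniformly on $\overline\Omega$ to a change of variables $F$ with $\fm'=F_*\fm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda<0$ and $f_k\to f$ in $L^2(\Omega)$. Let $u_k$ solve $(\cL_k-\lambda)u_k=f_k$ with trace $\phi$. The sequence $(u_k)$ is bounded in $H^1(\Omega)$. Along a subsequence it converges to some $u$ weakly in $H^1(\Omega)$ and strongly in $L^2_{\rm loc}$. Then $\rho_ku_k\to\rho u$, $\rho_kf_k\to\rho f$ and $A_k\nabla u_k\to A\nabla u$ weakly in $L^2(\Omega)$. So $u$ is the solution of $(\cL-\lambda)u=f$ with trace $\phi$, and the whole sequence converges. With $f_k=0$, assertion (i) follows from \eqref{eq:DN}.

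For (ii) we use \eqref{eq:DF} and the Arzel\`a--Ascoli theorem. Along a subsequence, $F_k$ and $F_k^{-1}$ converge locally uniformly to mutually inverse maps $F,F^{-1}$ of $\overline\Omega$, which are Lipschitz for the inner distance. By invariance of domain, $F(\Omega)=\Omega$. Let $f\in C_0^\infty(\Omega)$. Passing to the limit in $\int f\rho_k'=\int(f\circ F_k)\rho_k$ shows that $\fm'$ and $F_*\fm$ have the same density. Moreover,
\begin{align*}
 \big((H_k'+1)^{-1}f\big)\circ F_k=(H_k+1)^{-1}(f\circ F_k).
\end{align*}
By the first part of the proof and \eqref{eq:DF}, both sides converge in $L^2_{\rm loc}$. This gives the same identity for $H'$, $H$ and $F$. So $\fm'$ and $F_*\fm$ have the same Dirichlet operator, and hence the same form. A symmetric coefficient matrix is determined by its form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For a nonempty open set $\omega\subset\partial\Omega$ let $\cX_\omega$ be the set of media in $\cX$ that are determined by their data on $\omega$.

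{\bf Step 1.} We show that $\cX_\omega$ is dense. By extension and mollification, the restrictions of smooth media on $\R^n$ are dense in $\cX$. In the measurable case we may also assume that they satisfy the bounds with some $\Lambda'<\Lambda$. Let $(A,\rho)$ be such a medium. Add a small bump to the graph that describes $\partial\Omega$ near a point of $\omega$. This yields a Lipschitz domain $X$ and a set $\cO$ as in Proposition~\ref{prop:criterion}. Apply Lemma~\ref{lem:wrinkle} to $g=\rho A^{-1}$, with $\alpha=0$ in the measurable case, and put
\begin{align*}
 \fm_1=(e^{-2\kappa}A,\rho).
\end{align*}
For small $\eps$ the restriction of $\fm_1$ to $\Omega$ belongs to $\cX$ and is as close to $(A,\rho)$ as we wish. On $S$ the medium $\fm_1$ is smooth and has the metric $e^{2\kappa}g$.

Let $W\supset\cO$ be open and locally convex for $\fm_1$, and suppose that $S\setminus W$ is nonempty. Then $\tau$ attains its minimum over $S\setminus W$ at some point $x$. Consider the geodesic through $x$ in the direction $v$ from \eqref{eq:concave}. Along it $\tau$ has a strict local maximum at $x$. So its nearby points on both sides of $x$ lie in $W$. Local convexity gives $x\in W$, a contradiction. Hence $W\supset S$, and Proposition~\ref{prop:criterion} shows that the restriction of $\fm_1$ belongs to $\cX_\omega$.

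{\bf Step 2.} We show that $\cX_\omega$ is a $G_\delta$ set. For an integer $\ell\geq2$ let $D_\ell\subset\cM_\ell\times\cM_\ell$ be the set of pairs with the same data on $\omega$. Let $R_\ell\subset D_\ell$ be the set of pairs related by a change of variables that fixes $\omega$. By Lemma~\ref{lem:closed} both sets are compact for $\rightharpoonup$. So $D_\ell\setminus R_\ell$ is open in a compact metric space, and is therefore a countable union of compact sets. The same is true of its projection to the first factor.

The union of these projections over $\ell$ is exactly the set of media that are not determined by their data on $\omega$. A subset of $\cM_\ell$ that is compact for $\rightharpoonup$ meets $\cX$ in a closed set, since convergence in $\cX$ implies convergence in $L^1_{\rm loc}$. Thus $\cX\setminus\cX_\omega$ is a countable union of closed sets.

{\bf Step 3.} Take a countable base of nonempty open subsets of $\partial\Omega$ that is closed under finite unions. By Baire's theorem the intersection of the corresponding sets $\cX_\omega$ is a dense $G_\delta$ set. Let $\fm_1$ belong to it, and let $\fm_2$ have the same data on an arbitrary nonempty open set $\omega$. Write $\omega$ as the union of an increasing sequence of sets $\omega_k$ from the base. Then $\fm_2=(F_k)_*\fm_1$ with $F_k|_{\omega_k}=\mathrm{id}$. Lemma~\ref{lem:closed}~(ii), applied to constant sequences of media, gives a change of variables $F$ with $\fm_2=F_*\fm_1$ and $F|_\omega=\mathrm{id}$.
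\end{proof}

\section{An inverse problem for non-trapping media with full Dirichlet-to-Neumann data}\label{sec:nontrapping}

With data on the whole boundary, no perturbation is needed for a large class of smooth media. In this section $n\geq2$, and geometric notions refer to the metric $\rho_1A_1^{-1}$. Strict convexity means that the second fundamental form is positive definite.

\begin{theorem}\label{thm:nontrapping}
Let $\fm_1$ be a smooth medium on $\R^n$. Let $G$ be a bounded smooth domain with strictly convex boundary such that $\overline G$ contains no closed geodesic. Let $\Omega\subset G$ be a Lipschitz domain; the case $\Omega=G$ is allowed. If a bounded measurable medium $\fm_2$ on $\Omega$ has the same data on $\partial\Omega$ as $\fm_1$, then $\fm_2=F_*\fm_1$ for a change of variables $F$ with $F|_{\partial\Omega}=\mathrm{id}$.
\end{theorem}

The condition on closed geodesics holds whenever $\overline G$ is non-trapping, that is, whenever every geodesic leaves $\overline G$. For the homogeneous medium $(I,1)$ one can take a large ball for $G$. This gives the following statement on exact and approximate invisibility.

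\begin{corollary}\label{cor:cloak}
Let $\Omega$ be a bounded Lipschitz domain and let $M_0(\lambda)$ be the Dirichlet-to-Neumann map of $-\Delta$.
\begin{enumerate}
\item[(i)] A medium has the same data on $\partial\Omega$ as $(I,1)$ if and only if it equals $F_*(I,1)$ for a change of variables $F$ that fixes $\partial\Omega$.
\item[(ii)] Let $\fm_k\in\cM_\Lambda$, $k\geq1$, coincide with a fixed medium $(A,\rho)$ on an open set $D\subset\Omega$. Suppose that $(M_k(\lambda)\phi,\phi)_{\partial\Omega}\to(M_0(\lambda)\phi,\phi)_{\partial\Omega}$ for all $\lambda<0$ and all $\phi$. Then $(A,\rho)$ coincides on $D$ with a medium $F_*(I,1)$. In particular, $\det A=\rho^{n-2}$ a.e.\ in $D$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion (i) is a special case of Theorem~\ref{thm:nontrapping}. In (ii), a subsequence satisfies $\fm_k\rightharpoonup\fm$, and $\fm=(A,\rho)$ on $D$ by locality. By Lemma~\ref{lem:closed}~(i), assertion (i) applies to $\fm$. The identity for the determinant follows from the definition of $F_*$.
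\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nontrapping}]
We apply Proposition~\ref{prop:criterion} with $X=\R^n$ and $\omega=\partial\Omega$. Let $W\supset\R^n\setminus\overline\Omega$ be open and locally convex, and put $K=\R^n\setminus W\subset\overline G$. It suffices to show that $K$ is empty.

A geodesic tangent to $\partial G$ at a point $x$ lies outside $\overline G$ at nearby points on both sides of $x$. Hence $x\in W$, and $K$ is a compact subset of $G$. Put $W'=G\setminus K$. By compactness of $\overline G$ and strict convexity of $\partial G$, there is $r>0$ such that any two points of $W'$ at distance less than $r$ are joined by a unique minimizing geodesic, and this geodesic lies in $W'$.

Suppose that $K\neq\emptyset$. Then the complement of $W'$ in the sphere $\R^n\cup\{\infty\}$ is disconnected, so $H_{n-1}(W')\neq0$ by Alexander duality. By the Hurewicz theorem there is, for some $k\geq1$, a smooth map of the $k$-sphere into $W'$ that is not null-homotopic in $W'$.

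We now use the argument of Lyusternik and Fet; see \cite[Appendix]{K78} and, for convex sets, \cite{Th78}. Regard the map as a family of loops, parametrized by a $(k-1)$-disc, with constant loops over the boundary of the disc. Apply Birkhoff's shortening process repeatedly, with arcs of length less than $r$. Each step is a homotopy through loops in $W'$, and it does not increase lengths. If at some stage all loops were shorter than $r$, they could be contracted to their base points within $W'$. The map would then factor through the disc up to homotopy, and so be null-homotopic. Hence the maximal lengths decrease to a positive limit. Since $\overline G$ is compact, this limit is the length of a closed geodesic in $\overline G$. This contradicts the assumption, so $K$ is empty.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al02} G.~Allaire, \emph{Shape Optimization by the Homogenization Method}, Springer, New York, 2002.

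\bibitem{AKKLT04} M.~Anderson, A.~Katsuda, Y.~Kurylev, M.~Lassas, and M.~Taylor, Boundary regularity for the Ricci equation, geometric convergence, and Gel'fand's inverse boundary problem, Invent. Math. 158 (2004), 261--321.

\bibitem{A02} W.~Arendt, Does diffusion determine the body?, J. Reine Angew. Math. 550 (2002), 97--123.

\bibitem{AH05} T.~Ariyoshi and M.~Hino, Small-time asymptotic estimates in local Dirichlet spaces, Electron. J. Probab. 10 (2005), 1236--1259.

\bibitem{ALP05} K.~Astala, M.~Lassas, and L.~P\"aiv\"arinta, Calder\'on's inverse problem for anisotropic conductivity in the plane, Comm. Partial Differential Equations 30 (2005), 207--224.

\bibitem{AP06} K.~Astala and L.~P\"aiv\"arinta, Calder\'on's inverse conductivity problem in the plane, Ann. of Math. 163 (2006), 265--299.

\bibitem{BR12} J.~Behrndt and J.~Rohleder, An inverse problem of Calder\'on type with partial data, Comm. Partial Differential Equations 37 (2012), 1141--1159.

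\bibitem{BR20} J.~Behrndt and J.~Rohleder, Inverse problems with partial data for elliptic operators on unbounded Lipschitz domains, Inverse Problems 36 (2020), 035009; arXiv:1912.03047.

\bibitem{B87} M.\,I.~Belishev, An approach to multidimensional inverse problems for the wave equation, Dokl. Akad. Nauk SSSR 297 (1987), 524--527.

\bibitem{BK92} M.\,I.~Belishev and Y.~Kurylev, To the reconstruction of a Riemannian manifold via its spectral data (BC-method), Comm. Partial Differential Equations 17 (1992), 767--804.

\bibitem{C64} A.\,V.~\v Cernavski\u{\i}, Finite-to-one open mappings of manifolds, Mat. Sb. 65 (1964), 357--369.

\bibitem{CJLT26} L.~Chen, Y.~Jiang, H.~Liu, and L.~Tao, Revisiting the borderline between visibility and invisibility in the Calder\'on problem, preprint, arXiv:2612.17170.

\bibitem{F01} N.~Filonov, Second-order elliptic equation of divergence form having a compactly supported solution, J. Math. Sci. 106 (2001), 3078--3086.

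\bibitem{F78} B.~Fuglede, Harmonic morphisms between Riemannian manifolds, Ann. Inst. Fourier 28 (1978), 107--144.

\bibitem{GT01} D.~Gilbarg and N.\,S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{GKLU07} A.~Greenleaf, Y.~Kurylev, M.~Lassas, and G.~Uhlmann, Full-wave invisibility of active devices at all frequencies, Comm. Math. Phys. 275 (2007), 749--789.

\bibitem{HL26} S.~Honda and J.~Lu, Gel'fand's inverse problem under Ricci curvature bounds, preprint, arXiv:2602.14527.

\bibitem{KKL01} A.~Katchalov, Y.~Kurylev, and M.~Lassas, \emph{Inverse Boundary Spectral Problems}, Chapman \& Hall/CRC, Boca Raton, 2001.

\bibitem{KK12} A.~Kirpichnikova and Y.~Kurylev, Inverse boundary spectral problem for Riemannian polyhedra, Math. Ann. 354 (2012), 1003--1028.

\bibitem{K78} W.~Klingenberg, \emph{Lectures on Closed Geodesics}, Springer, Berlin, 1978.

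\bibitem{M74} K.~Miller, Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients, Arch. Rational Mech. Anal. 54 (1974), 105--117.

\bibitem{N97} J.\,R.~Norris, Heat kernel asymptotics and the distance function in Lipschitz Riemannian manifolds, Acta Math. 179 (1997), 79--103.

\bibitem{OAI26a} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint, 2026, github.com/openai/math.

\bibitem{OAI26b} OpenAI, Nonuniqueness for bounded measurable scalar conductivities in three dimensions, preprint, 2026, github.com/openai/math.

\bibitem{O18} E.\,M.~Ouhabaz, A ``milder'' version of Calder\'on's inverse problem for anisotropic conductivities and partial data, J. Spectr. Theory 8 (2018), 435--457.

\bibitem{P63} A.~Pli\'s, On non-uniqueness in Cauchy problem for an elliptic second order differential equation, Bull. Acad. Polon. Sci. 11 (1963), 95--100.

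\bibitem{R93} S.~Rickman, \emph{Quasiregular Mappings}, Springer, Berlin, 1993.

\bibitem{S04} A.~Sikora, Riesz transform, Gaussian bounds and the method of wave equation, Math. Z. 247 (2004), 643--662.

\bibitem{S70} E.\,M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, Princeton, 1970.

\bibitem{T95} D.~Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, Comm. Partial Differential Equations 20 (1995), 855--884.

\bibitem{Th78} G.~Thorbergsson, Closed geodesics on non-compact Riemannian manifolds, Math. Z. 159 (1978), 249--258.

\bibitem{UV16} G.~Uhlmann and A.~Vasy, The inverse problem for the local geodesic ray transform, Invent. Math. 205 (2016), 83--120.

\bibitem{V66} J.~V\"ais\"al\"a, Discrete open mappings on manifolds, Ann. Acad. Sci. Fenn. Ser. A I 392 (1966), 1--10.

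\end{thebibliography}

\end{document}
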